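\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bP}{\mathbf P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weak infinitesimally metric measures]{Uniformization with weak infinitesimally metric measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10, Secondary 30C65, 28A75}

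\begin{abstract}
Rajala, Rasimus and Romney proved that a metric plane with an infinitesimally metric measure $\mu$ admits a $\mu$-quasiconformal map into $\R^2$. Their hypothesis is a two-sided estimate at all small scales. We show that a one-sided estimate for the chain distance of $\mu$, along one sequence of scales at each point, is enough. We also answer their question of which measures admit a $\mu$-quasiconformal map. Reciprocality alone is not sufficient, but reciprocality together with outer regularity of the $\mu$-modulus is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{uniformization problem} for a metric surface is to map it onto a model surface with controlled distortion. Much is known when the Hausdorff $2$-measure is locally finite. Bonk and Kleiner \cite{BK} treated Ahlfors regular spheres. Rajala \cite{Raj} characterized the existence of a quasiconformal map by a condition called \emph{reciprocality}. Weak parametrizations were constructed in \cite{MW,NR}, and Ntalampekos and Romney \cite{NR} used them to simplify Rajala's condition.

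A fractal surface may have no rectifiable curves. One remedy, which goes back to David and Semmes \cite{DS}, is to take a measure $\mu$ and regard $\mu(B)^{1/2}$ as the size of a ball $B$. Rajala, Rasimus and Romney \cite{RRR} used this idea to define the $\mu$-length $\ell_\mu$, the $\mu$-modulus $\Mod_\mu$ and \emph{$\mu$-quasiconformal maps}. The definitions, and our standing assumptions on measures, are in Section~\ref{sec:mu}. Let $q(x,y)$ be the infimal $\mu$-length of a curve joining $x$ and $y$. The measure is \emph{infinitesimally metric} (I-MM) if there are $C\ge1$ and $\Lambda>1$ such that
\begin{equation}\label{eq:imm}
C^{-1}q(y,z)\le\mu(B(x,r))^{1/2}\le Cq(y,z)
\end{equation}
whenever $0<r<r_x$, $d(x,y)<r/\Lambda$ and $d(x,z)=r$. The main theorem of \cite{RRR} states that a metric plane with an I-MM admits a $\mu$-quasiconformal map onto the unit disk $\D$ or onto $\R^2$.

Our first result needs only one inequality, only at the center, and only along a sequence of radii. Let $p$ be the \emph{chain distance} of $\mu$, which is defined like $q$ but with chains of small balls in place of curves (Section~\ref{sec:weak}). Put
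\[
\theta(x)=\liminf_{r\to0}\frac{\mu(B(x,r))^{1/2}}{p(x,X\setminus B(x,r))}.
\]

\begin{theorem}\label{thm:weak}
Let $\mu$ be a measure on a metric space $X$ homeomorphic to $\R^2$. Suppose that $\theta<\infty$ everywhere, and that $\theta<H$ holds $\mu$-almost everywhere for a constant $H$. Then there is a $\mu$-quasiconformal map $f\colon X\to\Omega$, where $\Omega=\D$ or $\Omega=\R^2$. Its dilatation depends only on $H$.
\end{theorem}

Every I-MM satisfies this hypothesis, and the theorem also applies to spaces that carry no I-MM at all. One-sided conditions on a chain distance were introduced by Lohvansuu, Rajala and Rasimus \cite{LRR}; see also \cite{RaRa}. They obtained quasisymmetric maps from a bound at all scales, for doubling measures on linearly locally connected spheres, and asked for a quasiconformal version. Theorem~\ref{thm:weak} is such a version, and it assumes neither doubling nor linear local connectedness. The form of the hypothesis is modelled on results for the metric definition of quasiconformality \cite{HK,KK}.

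The distance $p$ can be infinite, so we cannot change the metric and apply \cite{Raj}, as is done in \cite{RRR}. We use instead a characterization of all measures that admit a $\mu$-quasiconformal map. Question (2) of \cite[Section 2]{RRR} asks for such a characterization, and specifically whether a modification of reciprocality provides one. We call $\mu$ \emph{reciprocal} if the product of the two $\mu$-moduli of a quadrilateral is uniformly bounded above and below. We say that $\Mod_\mu$ is \emph{outer regular} if the modulus of a compact curve family controls that of its small neighborhoods. See Definition~\ref{def:rec}.

\begin{theorem}\label{thm:rec}
Let $\mu$ be a measure on a metric space $X$ homeomorphic to $\R^2$.
\begin{enumerate}
\item[(a)] There is a homeomorphism of $X$ onto $\D$ or $\R^2$ that changes the moduli of quadrilaterals by a bounded factor if and only if $\mu$ is reciprocal.
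\item[(b)] There is a $\mu$-quasiconformal map of $X$ onto $\D$ or $\R^2$ if and only if $\mu$ is reciprocal and $\Mod_\mu$ is outer regular.
\end{enumerate}
\end{theorem}

When length comes from a metric, outer regularity is automatic; compare Keith \cite{Kei}. For $\mu$-length it cannot be omitted. Part (a) is analogous to Cannon's combinatorial Riemann mapping theorem \cite{Can}. We do not assume that points have zero capacity. For Hausdorff measure, this part of Rajala's definition was shown to be redundant in \cite[Theorem 1.8]{NR}.

As in \cite{Raj}, the map is built from a potential and a conjugate function. In our setting there is no coarea inequality, and length need not be lower semicontinuous. We therefore obtain the conjugate function from the probability that a point lies above a random curve, using the duality theorem of Ambrosio, Di Marino and Savar\'e \cite{ADS}.

As an application we improve the second main result of \cite{RRR}. Its assumption of infinitesimal linear local connectedness can be dropped, and its I-MM condition can be made one-sided.

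\begin{theorem}\label{thm:iqs}
A metric space $X$ homeomorphic to $\R^2$ admits an infinitesimally quasisymmetric map onto $\D$ or $\R^2$ if and only if it carries an infinitesimally Loewner measure $\mu$ such that, for some $C\ge1$ and $\Lambda>1$,
\begin{equation}\label{eq:oneside}
\mu(B(x,r))^{1/2}\le C\,p\big(B(x,r/\Lambda),X\setminus B(x,r)\big)\qquad(x\in X,\ 0<r<r_x).
\end{equation}
\end{theorem}

Section~\ref{sec:ex} contains five examples. The last four admit no $\mu$-quasiconformal map, and so mark the limits of Theorems~\ref{thm:weak} and~\ref{thm:rec}.
\begin{enumerate}
\item[6.1.] A space that satisfies the hypothesis of Theorem~\ref{thm:weak} but carries no I-MM.
\item[6.2.] A measure for which $\theta$ is bounded outside a single point.
\item[6.3.] A measure for which $\theta$ is locally bounded.
\item[6.4.] A measure that satisfies the second inequality in \eqref{eq:imm}. Thus $p$ cannot be replaced by $q$ in Theorem~\ref{thm:weak}.
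\item[6.5.] A reciprocal measure whose modulus is not outer regular.
\end{enumerate}

\section{$\mu$-quasiconformal maps}\label{sec:mu}

Let $(X,d)$ be homeomorphic to $\R^2$. We write $B(x,r)$, $\overline B(x,r)$ and $S(x,r)$ for open balls, closed balls and spheres. A \emph{curve} is a continuous image of an interval, and an \emph{arc} is a homeomorphic image of $[0,1]$.

We adopt the conventions of \cite{RRR}. A \emph{measure} $\mu$ on $X$ is a Radon measure without atoms that is positive on balls. It comes with an \emph{admissible cover} $\cB=\{B(x,r):x\in X,\ 0<r<r_x\}$, where each $\overline B(x,r_x)$ is compact. Put
\[
\varphi(B)=2\pi^{-1/2}\mu(B)^{1/2}.
\]
Let $\ell_\delta(A)$ be the infimum of $\sum\varphi(B_j)$ over countable covers of $A$ by balls in $\cB$ of diameter at most $\delta$. The \emph{$\mu$-length} is $\ell=\ell_\mu=\sup_\delta\ell_\delta$. It is a Borel measure that vanishes on points.

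All densities below are nonnegative Borel functions. We call $\int_\cC g\,d\ell$ the \emph{$g$-length} of $\cC$, and $\|g\|$ is the norm in $L^2=L^2(\mu)$. A density is \emph{admissible} for a curve family $\Gamma$ if it gives each member length at least $1$, and $\Mod_\mu\Gamma$ is the infimum of $\|g\|^2$ over admissible $g$. In \cite{RRR} only curves of locally finite $\mu$-length are tested. This gives the same modulus, since one can add to $g$ a small multiple of a positive continuous function in $L^2$. In the Euclidean plane, $\Mod$ is defined in the same way from $\Ha^1$ and Lebesgue measure.

\begin{definition}
A homeomorphism $f\colon X\to\Omega\subset\R^2$ is \emph{$\mu$-quasiconformal}, with dilatation $K$, if for every curve family $\Gamma$ in $X$
\begin{equation}\label{eq:qc}
K^{-1}\Mod_\mu\Gamma\le\Mod f\Gamma\le K\Mod_\mu\Gamma.
\end{equation}
\end{definition}

A \emph{quadrilateral} is a closed Jordan region $Q$ whose boundary is divided into four arcs $\zeta_1,\dots,\zeta_4$ in cyclic order. Let $\Gamma(Q)$ be the family of curves in $Q$ joining $\zeta_1$ to $\zeta_3$, and $\Gamma^*(Q)$ the family of those joining $\zeta_2$ to $\zeta_4$. In the Euclidean plane the product of their moduli is $1$. A homeomorphism of planar domains that changes these moduli by a factor at most $K$ is $K$-quasiconformal, and does the same for all curve families \cite{LV}.

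A property holds for \emph{almost every} curve if it fails only on a family of modulus zero. The following facts hold for the modulus of any family of measures; see \cite{Fug} and \cite[Section 3]{ADS}.
\begin{enumerate}
\item[(F1)] Modulus is countably subadditive. A family has modulus zero if and only if some $h\in L^2$ gives all its members infinite length. In particular, admissibility need only be checked for almost every curve.
\item[(F2)] If $g_n\to g$ in $L^2$, then along a subsequence $\int_\cC|g_n-g|\,d\ell\to0$ for almost every $\cC$.
\item[(F3)] A finite modulus is attained by a density admissible for almost every curve of the family.
\item[(F4)] Modulus is continuous under increasing unions.
\end{enumerate}

Let $Y\subset X$ be compact. We identify a path in $C([0,1],Y)$ with its image when computing lengths and moduli. A \emph{plan} is a Borel probability measure $\bP$ on $C([0,1],Y)$ for which there is $b\in L^2$, the \emph{barycenter}, with
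\[
\iint_\cC g\,d\ell\,d\bP(\cC)=\int gb\,d\mu\quad\text{for all densities }g.
\]
If $g$ is admissible for a Borel family $\Gamma$, then $\bP(\Gamma)\le\int gb\,d\mu$. Hence
\begin{equation}\label{eq:plan}
\bP(\Gamma)^2\le\|b\|^2\Mod_\mu\Gamma.
\end{equation}

\begin{lemma}\label{lem:plan}
The paths of finite $\mu$-length form a Borel subset of $C([0,1],Y)$, on which $g$-length is a Borel function for each density $g$. If $\Gamma\subset C([0,1],Y)$ is Borel and $0<m<\Mod_\mu\Gamma$, then there is a plan concentrated on $\Gamma$ with $\|b\|^2<1/m$. The same holds for Euclidean length and modulus.
\end{lemma}

\begin{proof}
For closed $F$, the function $\cC\mapsto\ell_\delta(\cC\cap F)$ is upper semicontinuous, because the covering sets are open. So $\ell(\cC\cap F)$ is Borel, and Dynkin's lemma gives the first claim.

The finite measures $\ell|_\cC$, $\cC\in\Gamma$, thus form a Souslin set $\Sigma$ of measures on $Y$. By \cite[Theorem 5.1]{ADS}, the modulus of such a set is the supremum of $\|b\|^{-2}$ over probability measures on $\Sigma$ with barycenter $b\mu$, $b\in L^2$. We lift such a measure to $\Gamma$ by the Jankov--von Neumann selection theorem. The proof for $\Ha^1$ is identical.
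\end{proof}

Injective paths form a Borel set, so the lemma applies to the families of arcs used below. We use standard plane topology \cite{Why} freely, along with two classical theorems.
\begin{itemize}
\item \emph{Youngs' theorem} \cite{You}. A continuous surjection between closed $2$-cells with connected fibers is a uniform limit of homeomorphisms.
\item \emph{Go\l ab's theorem}; see \cite[Section 3]{DT}. For open $U\subset\R^2$, the function $F\mapsto\Ha^1(F\cap U)$ is lower semicontinuous on continua with the Hausdorff metric. Hence so is $F\mapsto\int_F\sigma\,d\Ha^1$ for lower semicontinuous $\sigma\ge0$.
\end{itemize}

\section{Reciprocal measures}\label{sec:rec}

For a family $\Gamma$ of compact curves, let $\Gamma_\e$ consist of the compact curves at Hausdorff distance less than $\e$ from some member of $\Gamma$.

\begin{definition}\label{def:rec}
The measure $\mu$ is \emph{reciprocal} if there is $\kappa\ge1$ such that both moduli of every quadrilateral $Q\subset X$ are positive and finite, and
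\[
\kappa^{-1}\le\Mod_\mu\Gamma(Q)\cdot\Mod_\mu\Gamma^*(Q)\le\kappa.
\]
The $\mu$-modulus is \emph{outer regular} if there is $\kappa'\ge1$ such that
\[
\lim_{\e\to0}\Mod_\mu\Gamma_\e\le\kappa'\Mod_\mu\Gamma
\]
for every family $\Gamma$ of nondegenerate compact curves that is compact in the Hausdorff metric.
\end{definition}

In this section we prove Theorem~\ref{thm:rec}. Its main content is the following quantitative statement.

\begin{theorem}\label{thm:rec'}
Let $\mu$ be reciprocal. Then there are $K=K(\kappa)$ and a homeomorphism $f$ of $X$ onto $\D$ or $\R^2$ such that the first inequality in \eqref{eq:qc} holds for all curve families, and the second holds for all families $\Gamma(Q)$. If $\Mod_\mu$ is outer regular, then $f$ is $\mu$-quasiconformal with dilatation depending only on $\kappa$ and $\kappa'$.
\end{theorem}

Assume that $\mu$ is reciprocal. From here on only $\ell$, $\mu$ and the topology matter. We identify $X$ with $\R^2$ by a homeomorphism, and squares, disks and diameters refer to these coordinates. Two observations will be used repeatedly.

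First, the curves of diameter at least $\e$ in a compact set have finite modulus, since each of them crosses one of finitely many rectangles. Second, for every $h\in L^2$, each family $\Gamma(Q)$ contains an arc of finite $h$-length, since its modulus is positive.

We begin by showing that points are negligible.

\begin{lemma}\label{lem:point}
The nondegenerate curves through a given point $x$ have modulus zero.
\end{lemma}

\begin{proof}
Suppose not. Then for some $\e_0>0$, the arcs in a fixed compact set that start at $x$ and have diameter at least $\e_0$ have positive modulus. Let $\bP$ be a plan on these arcs, with barycenter $b$, and set
\[
A=\{y:\bP(y\in\cC)\ge1/5\}.
\]
Suppose $y_n\in A$ and $y_n\to y$. By Fatou's lemma, with probability at least $1/5$ we have $y_n\in\cC$ for infinitely many $n$, and then $y\in\cC$. So $A$ is compact. Clearly $x\in A$.

\emph{Step 1.} Let $F\subset A$ be a continuum, $U\supset F$ an open set, and $g\in L^2$. Let $\delta(y,z)$ be the infimal $g$-length of a compact curve joining $y$ and $z$ in $U$. We claim that
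\begin{equation}\label{eq:conduct}
\delta(y,z)\le5\int_Ugb\,d\mu\qquad(y,z\in F).
\end{equation}
If $y_n\to y$ in $F$, then as above some arc of finite $g$-length contains $y$ and a subsequence of $(y_n)$. Along this subsequence $\delta(y_n,y)\to0$. The same applies to every subsequence, so $\delta(y_n,y)\to0$. As $F$ is connected, $\omega=\delta(y,\cdot)$ is finite and continuous on $F$.

Each $t\in[0,\delta(y,z)]$ therefore belongs to $\omega(\cC\cap F)$ with probability at least $1/5$. On the other hand, summing over the components of $\cC\cap U$ shows that $\omega(\cC\cap F)$ has Lebesgue measure at most $\int_{\cC\cap U}g\,d\ell$. Fubini's theorem gives \eqref{eq:conduct}.

\emph{Step 2.} Given $\e>0$, we find a closed Jordan region $D$, a continuum $F\subset A\cap\Int D$, and a plan $\bP'$ with barycenter $b'$, with the following properties. The arcs of $\bP'$ start on $F$ and reach $\partial D$. The law of their first point on $\partial D$ has no atom of mass greater than $1/5$. Finally, $\|b\chi_D\|<\e$ and $\|b'\chi_D\|<\e$.

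If $\{x\}$ is a component of $A$, then Zoretti's theorem gives arbitrarily small Jordan regions $D$ around $x$ with $\partial D\cap A=\emptyset$. Take $F=\{x\}$ and $\bP'=\bP$.

Otherwise $A$ contains a nondegenerate continuum $F$ inside an open disk $\Delta$ with $\|b\chi_\Delta\|<\e$. Let $\widehat F$ be the union of $F$ and its bounded complementary components. Choose five disjoint closed disks $\Delta_i$ centered on $\partial\widehat F\subset F$.

The arcs in $\Delta_i$ that start on $\widehat F$ and otherwise avoid it have positive modulus. To see this, take a small disk $E\subset\Delta_i\setminus\widehat F$, and a thin annulus in $\Delta_i$, concentric with $\Delta_i$, that is crossed by $E$. Remove from the annulus a sector lying in $E$. This leaves a quadrilateral with two opposite sides in $E$. Every curve joining them in the quadrilateral meets $\widehat F$, because $\widehat F$ crosses the annulus.

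The modulus remains positive if we require the arcs to end at distance at least some $\e_1>0$ from $\widehat F$. Let $\bP'$ be the average of five plans on these five families. Then $b'=0$ almost everywhere on $\widehat F$. Since $\widehat F$ is a decreasing intersection of Jordan regions that contain it in their interiors, one of these regions serves as $D$.

\emph{Step 3.} Cut $\partial D$ at the quartiles of the law in Step 2. This makes $D$ a quadrilateral whose four closed sides have mass at least $1/4$ each. Let $g\in L^2$ be admissible for $\Gamma(D)$ or for $\Gamma^*(D)$. Each side is joined to $F$ in $D$ by an arc of $g$-length at most $4\int_Dgb'\,d\mu$. Together with \eqref{eq:conduct}, this gives $1\le13\e\|g\|$. Both moduli of $D$ are thus at least $(13\e)^{-2}$. For small $\e$ this contradicts reciprocality.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $W$ be a neighborhood of $x$. The modulus of the curves joining a neighborhood $V$ of $x$ to $X\setminus W$ tends to zero as $V$ shrinks to $x$.
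\end{lemma}

\begin{proof}
Choose $h\in L^2$ giving infinite length to every nondegenerate curve through $x$. If the claim fails, then there are arcs $\cC_n$ from $X\setminus W$ to points $y_n\to x$ whose $h$-lengths are at most some $a<\infty$.

Take concentric closed squares $S_k\subset W$ strictly decreasing to $x$. In each frame $\Int S_k\setminus S_{k+1}$ choose four arcs of finite $h$-length whose union $J_k$ separates $S_{k+1}$ from $X\setminus S_k$. For large $n$, let $z_{n,k}$ be the last point of $\cC_n$ on $J_k$. After this point, $\cC_n$ stays in $S_k$ and passes through $z_{n,k+1}$.

Pass to a diagonal subsequence so that, for each $k$, the points $z_{n,k}$ converge to a point $z_k$ along one of the four arcs, and the $h$-length of $\cC_n$ between $z_{n,k}$ and $z_{n,k+1}$ converges to a number $a_k$. Then $\sum a_k\le a$, and $z_k$ can be joined to $z_{k+1}$ in $S_k$ with $h$-length at most $a_k+2^{-k}$. These curves together with $x$ form a nondegenerate curve of finite $h$-length, a contradiction.
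\end{proof}

Now fix a quadrilateral $Q$. Choose the coordinates so that $Q=[0,1]^2$ and $\zeta_1,\zeta_2,\zeta_3,\zeta_4$ are its left, bottom, right and top sides. Let $M=\Mod_\mu\Gamma(Q)$, and let $\rho$ be the minimizer given by (F3). The next lemma provides the potential; for Hausdorff measure see \cite{Raj,RR}.

\begin{lemma}\label{lem:u}
There is a continuous $u\colon Q\to[0,1]$, equal to $0$ on $\zeta_1$ and to $1$ on $\zeta_3$, with the following property. For almost every curve in $Q$ and every arc $\alpha$ in that curve, $\osc_\alpha u\le\int_\alpha\rho\,d\ell$.
\end{lemma}

\begin{proof}
Choose $h\in L^2$, with $h\ge1+\rho$ on $Q$, so that $\rho$ is admissible for the members of $\Gamma(Q)$ of finite $h$-length. Call a compact curve in $Q$ \emph{good} if its $h$-length is finite. For $i=1,3$, let $u_i(x)\in[0,\infty]$ be the infimal $\rho$-length of a good curve joining $\zeta_i$ to $x$. The sets $\{u_i<t\}$ are analytic by Lemma~\ref{lem:plan}, and hence $\mu$-measurable. We have $w:=u_1+u_3\ge1$. Let $Z=\{w=1\}$.

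We claim that $\rho=0$ almost everywhere on $Q\setminus Z$. Otherwise there are $\e>0$ and a Borel set $E\subset\{w\ge1+\e\}$ with $\int_E\rho^2\,d\mu>0$. A good arc from $\zeta_1$ to $\zeta_3$ that meets $E$ has $\rho$-length at least $1+\e$. So we could divide $\rho$ by $1+\e$ on $E$, contrary to minimality.

Let $E_0$ be a Borel null set containing $\{x\in Q\setminus Z:\rho(x)>0\}$. Call a good arc $\alpha$ \emph{regular} if $\ell(\alpha\cap E_0)=0$. For almost every curve, all its arcs are regular. If a regular arc meets $Z$, then $w$ is finite and continuous along it, and locally constant where $w>1$. The arc therefore lies in $Z$.

A regular arc in $\Gamma(Q)$ has positive $\rho$-length, so it meets $Z$ and lies in $Z$. The regular arcs in $\Gamma^*(Q)$ meet these, and lie in $Z$ too. Every horizontal or vertical strip of $Q$ is traversed lengthwise by a regular arc, and every arc in $Q$ crosses some such strip. Consequently all regular arcs lie in $Z$. Moreover $Z$ is dense in $Q$, and $Z\cap\zeta_i$ is dense in $\zeta_i$. It remains to show that $u_1|_Z$ is uniformly continuous, for then its continuous extension is the required function.

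If it is not, there are $\e>0$ and points $y_n,z_n\in Z$ tending to one point $x$, with $u_1(y_n)+u_3(z_n)<1-\e$. By symmetry assume $x\notin\zeta_4$. Join $\zeta_1$ to $y_n$ and $\zeta_3$ to $z_n$ by good curves $E_n$ and $F_n$ of total $\rho$-length less than $1-\e$. Every good curve joining $E_n\cup\zeta_1$ to $F_n\cup\zeta_3$ has $\rho$-length at least $\e$. In particular these two sets are disjoint.

In each of the two sets choose an arc from the segment $[y_n,z_n]$ to $\zeta_4$ that meets the segment and $\zeta_4$ only at its endpoints. The two arcs are opposite sides of a quadrilateral in $Q$, whose other sides lie in $[y_n,z_n]$ and in $\zeta_4$. One of its moduli is at most $M/\e^2$, and the other tends to zero by Lemma~\ref{lem:cap}. This contradicts reciprocality.
\end{proof}

We next construct the conjugate function. Property (iii) below replaces the coarea inequality.

\begin{lemma}\label{lem:v}
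There is a continuous $v\colon Q\to[0,M]$ with the following properties.
\begin{enumerate}
\item[(i)] $v=0$ on $\zeta_2$, $v=M$ on $\zeta_4$, and $v$ is monotone along $\zeta_1$ and $\zeta_3$.
\item[(ii)] If $\rho=0$ almost everywhere on a connected relatively open $W\subset Q$, then $u$ and $v$ are constant on $W$.
\item[(iii)] Let $0\le s<s'\le M$. If $g\in L^2$ is admissible for almost every arc joining $\zeta_1$ to $\zeta_3$ in $\{s<v<s'\}$, then $\int_Qg\rho\,d\mu\ge s'-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs in $Q$ from $\zeta_1$ to $\zeta_3$ that meet these sides only at their endpoints have modulus $M$. Choose plans $\bP_n$ on them with $\|b_n\|^2\to1/M$. Since $\int\rho b_n\,d\mu\ge1$,
\[
\|Mb_n-\rho\|^2\le M^2\|b_n\|^2-M\to0.
\]
Each of these arcs $\cC$ divides the rest of the strip $[0,1]\times\R$ into a part above $\cC$ and a part below $\cC$. Set
\[
v_n(x)=M\,\bP_n(x\text{ is above }\cC).
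\]
By Lemma~\ref{lem:point}, $\bP_n(x\in\cC)=0$ for every $x$, so $v_n$ satisfies (i). For a connected compact set $V\subset Q$,
\begin{equation}\label{eq:osc}
\osc_Vv_n\le M\,\bP_n(\cC\cap V\ne\emptyset).
\end{equation}
By \eqref{eq:plan} and Lemma~\ref{lem:cap}, the right side tends to zero uniformly in $n$ as $V$ shrinks to a point. A subsequence of $(v_n)$ thus converges uniformly to a continuous $v$ satisfying (i).

For (ii), take concentric squares $V\subsetneq V'\subset W$ of side less than $1$. Some $g\in L^2$ supported in $V'$ is admissible for the curves of $\Gamma(Q)$ that meet $V$. By \eqref{eq:osc}, $\osc_Vv\le\int g\rho\,d\mu=0$. Also, $u$ is constant on almost every arc in $V$. Such arcs traverse every horizontal and every vertical strip of $V$, so $u$ is constant on $V$. Now (ii) follows by continuity.

For (iii), we may assume by (F1) that $g$ is admissible for every arc in question. Fix $\e>0$ and $n$ with $|v_n-v|<\e$. Sample arcs $\cC_1,\cC_2,\dots$ independently from $\bP_n$. Among the first $N$ of them, let $a(x)$ be the number that $x$ lies above, and $c(x)$ the number that contain $x$.

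Cover $Q$ by finitely many connected compact sets $V$ for which the right side of \eqref{eq:osc} is less than $\e$. Apply the law of large numbers to the value of $a$ at one point of each $V$, to the number of arcs meeting each $V$, and to the $g$-lengths. Almost surely, for all large $N$,
\begin{equation}\label{eq:lln}
\Big|\frac{Ma}N-v\Big|<4\e\quad\text{and}\quad\Big|\frac{M(a+c)}N-v\Big|<4\e\quad\text{on }Q,
\end{equation}
and the average $g$-length of $\cC_1,\dots,\cC_N$ tends to $\int gb_n\,d\mu$.

Let $T=\cC_1\cup\dots\cup\cC_N$ and $L_j=\{a<j\le a+c\}\subset T$ for $1\le j\le N$. Then
\begin{equation}\label{eq:uncross}
\sum_{j=1}^N\chi_{L_j}=c=\sum_{i=1}^N\chi_{\cC_i}.
\end{equation}
The complement of $L_j$ in the strip is the union of the disjoint open sets $\{a\ge j\}$ and $\{a+c<j\}$, which contain its two ends. So $L_j$ is compact and contains a continuum joining $\zeta_1$ to $\zeta_3$.

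If $s+4\e\le Mj/N\le s'-4\e$, then $L_j\subset\{s<v<s'\}$ by \eqref{eq:lln}. A finite union of arcs is locally arcwise connected. Hence every neighborhood of $L_j$ in $T$ contains an arc from $\zeta_1$ to $\zeta_3$. Since $T$ has finite $g$-length, shrinking the neighborhood gives $\int_{L_j}g\,d\ell\ge1$. Sum over these $j$, use \eqref{eq:uncross}, and let $N\to\infty$. We obtain $s'-s-8\e\le M\int gb_n\,d\mu$. Now let $n\to\infty$ and $\e\to0$.
\end{proof}

Put $R=[0,1]\times[0,M]$, $f=(u,v)\colon Q\to R$, and $\nu=\rho^2\mu|_Q$.

\begin{lemma}\label{lem:mono}
The measure $f_*\nu$ is Lebesgue measure on $R$. The map $f$ is onto and has connected fibers.
\end{lemma}

\begin{proof}
Let $P=(t,t')\times(s,s')\subset R$. Lemma~\ref{lem:v}(iii) with $g=\rho\chi_{f^{-1}P}/(t'-t)$ gives $\nu(f^{-1}P)\ge(t'-t)(s'-s)$. Both measures have total mass $M$, so they coincide. In particular $f$ is onto.

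Let $I\subset[0,M]$ be a relatively open interval, $G=v^{-1}(I)$, and $0<t<1$. We show that $G\cap\{u<t\}$ is connected. Its intersection with $\zeta_1$ is connected by Lemma~\ref{lem:v}(i). Suppose that it has a component $W$ missing $\zeta_1$. An arc from $\zeta_1$ to $\zeta_3$ in $G$ avoids $W$ before its first point on $\{u=t\}$ and after its last such point. So Lemma~\ref{lem:v}(iii) applies to $\rho\chi_{G\setminus W}$ and gives $\nu(G\setminus W)\ge|I|=\nu(G)$. By Lemma~\ref{lem:v}(ii), $f$ is constant on $W$. Then $W$ is both open and closed in $Q$, which is absurd.

In the same way $G\cap\{u>t\}$ is connected. Taking the union of two overlapping sets of these types shows that $G$ is connected. The sets $\{v\le s\}$ and $\{v\ge s\}$ are then decreasing intersections of continua, so they are connected, and they meet $\partial Q$. Hence $G\cap\Int Q$ is a simply connected domain.

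For $0<t<t'<1$, this domain is the union of its connected open subsets $\{u>t\}$ and $\{u<t'\}$. Their intersection is connected by the Mayer--Vietoris sequence, and it is dense in $f^{-1}((t,t')\times I)$. Thus every point of $R$ has a basis of neighborhoods with connected preimages. Each fiber is therefore a decreasing intersection of continua.
\end{proof}

\begin{lemma}\label{lem:vert}
Let $P=[t,t']\times[s,s']\subset R$. The arcs in $f^{-1}P$ joining $\{v=s\}$ to $\{v=s'\}$ have modulus at most $\kappa(t'-t)/(s'-s)$. Those joining $\{u=t\}$ to $\{u=t'\}$ have modulus at most $(s'-s)/(t'-t)$.
\end{lemma}

\begin{proof}
For the second claim use the density $\rho\chi_{f^{-1}P}/(t'-t)$.

For the first, let $\e>0$ be small. Youngs' theorem gives a homeomorphism $\tilde f\colon Q\to R$ with $|\tilde f-f|<\e$. Since $f$ maps corners to corners, we can arrange the same for $\tilde f$ by composing with a homeomorphism of $R$ close to the identity. Consider the quadrilateral
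\[
Q'=\tilde f^{-1}\big(R\cap([t-\e,t'+\e]\times[s+\e,s'-\e])\big).
\]
Each arc in the first claim contains a member of $\Gamma^*(Q')$. Each arc from $\zeta_1$ to $\zeta_3$ in $\{s+2\e<v<s'-2\e\}$ contains a member of $\Gamma(Q')$. By Lemma~\ref{lem:v}(iii), the Cauchy--Schwarz inequality and Lemma~\ref{lem:mono},
\[
\Mod_\mu\Gamma(Q')\ge\frac{(s'-s-4\e)^2}{\nu(Q')}\ge\frac{(s'-s-4\e)^2}{(t'-t+4\e)(s'-s)}.
\]
Apply reciprocality to $Q'$ and let $\e\to0$.
\end{proof}

We now turn these bounds into an upper gradient. Arguments of this kind appear in \cite{Wil} and \cite[Section 3]{MW}.

\begin{proposition}\label{prop:chart}
The map $f\colon Q\to R$ is a homeomorphism. With $K_0=117\kappa$, we have $\Mod_\mu\Gamma\le K_0\Mod f\Gamma$ for every curve family $\Gamma$ in $Q$, and $\Mod f\Gamma(Q')\le\kappa K_0\Mod_\mu\Gamma(Q')$ for every quadrilateral $Q'\subset Q$.
\end{proposition}

\begin{proof}
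Let $S$ range over the closed squares that meet $R$ in a grid of mesh $\e$. A path in $3S$ from $S$ to $\partial(3S)$ crosses one of four $\e\times3\e$ rectangles the short way. By Lemma~\ref{lem:vert}, the arcs that $f$ maps to such paths have modulus at most $12\kappa$. Choose an admissible $g_S$ supported in $f^{-1}(3S)$ with $\|g_S\|^2\le13\kappa$, and set $g_\e=3\e\max_Sg_S$.

Follow an arc $\alpha$ from $x$ to $y$. Choose a square $S$ containing the current value of $f$, continue until $f$ reaches $\partial(3S)$, and repeat. Each complete step moves $f$ by at most $3\e$ and has $g_\e$-length at least $3\e$. Hence
\[
|f(x)-f(y)|\le\int_\alpha g_\e\,d\ell+3\e.
\]
Also, for continuous $\psi\ge0$,
\[
\limsup_{\e\to0}\int_Q(\psi\circ f)g_\e^2\,d\mu\le K_0\int_R\psi.
\]
Let $g$ be a weak limit in $L^2$ of a sequence $g_{\e_k}$ with $\e_k\to0$. Then $f_*(g^2\mu)$ is at most $K_0$ times Lebesgue measure. By Mazur's lemma and (F2), almost every curve $\cC$ has finite $g$-length and satisfies $\diam f\alpha\le\int_\alpha g\,d\ell$ for all arcs $\alpha\subset\cC$. For these arcs and all densities $\sigma$ on $R$, it follows that
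\begin{equation}\label{eq:ug}
\int_{f\circ\alpha}\sigma\,ds\le\int_\alpha(\sigma\circ f)g\,d\ell.
\end{equation}

Suppose that a fiber $f^{-1}(z)$ is a nondegenerate continuum. It crosses a horizontal or vertical strip of $Q$, so it meets every arc that traverses this strip lengthwise. These arcs have positive modulus, and $f$ is nonconstant on each. Choose $\sigma\in L^2(R)$ with infinite integral over every nonconstant rectifiable path through $z$. By \eqref{eq:ug}, the density $(\sigma\circ f)g\in L^2$ gives almost all of these arcs infinite length, contrary to (F1). So $f$ is a homeomorphism.

Next we extend \eqref{eq:ug} from arcs to the curve $\cC$. If $\cC$ is compact, take an increasing sequence of finite trees $T_k\subset\cC$ with dense union. Go\l ab's theorem gives $\Ha^1(f\cC)\le\lim\Ha^1(fT_k)<\infty$. So the sets $fT_k$ cover $\Ha^1$-almost all of $f\cC$, and
\[
\int_{f\cC}\sigma\,d\Ha^1\le\int_\cC(\sigma\circ f)g\,d\ell.
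\]
A general curve is an increasing union of compact ones, so it satisfies this too. The first modulus inequality follows. For the second,
\[
\Mod f\Gamma(Q')=\frac1{\Mod f\Gamma^*(Q')}\le\frac{K_0}{\Mod_\mu\Gamma^*(Q')}\le\kappa K_0\Mod_\mu\Gamma(Q').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec'}]
Exhaust $X$ by quadrilaterals $Q_n\subset\Int Q_{n+1}$, and let $f_n$ be the maps of Proposition~\ref{prop:chart}. Compose them with similarities so that they have the same orientation and send two fixed points of $\Int Q_1$ to $0$ and $1$. For $n\ge m$, the map $f_n\circ f_m^{-1}$ is $\kappa K_0^2$-quasiconformal on $f_m(\Int Q_m)$. By compactness of normalized quasiconformal maps \cite[II.5]{LV}, a subsequence of $(f_n)$ converges to an embedding $f\colon X\to\R^2$ for which every $f\circ f_m^{-1}$ is $\kappa K_0^2$-quasiconformal. After composing with a Riemann map, $\Omega=fX$ is $\D$ or $\R^2$.

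The two asserted inequalities now hold, with some $K=K(\kappa)$, for families contained in a compact set. To extend the first to an arbitrary family $\Gamma$, let $\sigma$ be admissible for $f\Gamma$. The compact curves in $Q_n$ whose images have $\sigma$-length at least $1/2$ have $\mu$-modulus at most $4K\int\sigma^2$. Each member of $\Gamma$ contains such a curve for some $n$. By (F4), the first inequality holds for $\Gamma$ after we replace $K$ by $4K$.

Now suppose that $\Mod_\mu$ is outer regular, and identify $X$ with $\Omega$ by $f$. Let $\Gamma$ be a compact family of nondegenerate compact curves. Let $g\in L^2$ be positive and admissible for some $\Gamma_\e$. Take a square grid of small mesh $\eta$, and let $S$ range over the closed squares meeting $\bigcup\Gamma$. Put $a_S=\|g\chi_{3S}\|$.

Let $D$ be the union of such a square and a neighbor with which it shares a side. The curves crossing $D$ lengthwise have $\mu$-modulus at least $1/(2K)$. So we can fix an arc among them with $g$-length at most $2\sqrt K\|g\chi_D\|$. Let $T_S$ be the union of the four arcs belonging to the rectangles $D\supset S$. This set is connected, and it meets $T_{S'}$ if $S$ and $S'$ share a side.

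For $\cC\in\Gamma$, the union of the $T_S$ with $S\cap\cC\ne\emptyset$ is therefore a curve. If $\eta$ is small, independently of $\cC$, this curve belongs to $\Gamma_\e$, and $\Ha^1(\cC\cap3S)\ge\eta$ for each of these squares. Thus
\[
1\le8\sqrt K\sum_{S\cap\cC\ne\emptyset}a_S\le\int_\cC\sigma\,d\Ha^1,\qquad\text{where }\sigma=\frac{8\sqrt K}\eta\sum_Sa_S\chi_{3S}.
\]
The squares $3S$ have bounded overlap, so $\int\sigma^2\le C_0K\|g\|^2$ with $C_0$ absolute. Outer regularity now yields
\begin{equation}\label{eq:cpt}
\Mod\Gamma\le C_0K\kappa'\Mod_\mu\Gamma.
\end{equation}

Finally let $\Gamma$ be arbitrary, and let $g\in L^2$ be admissible for it. We may assume that $g$ is bounded away from zero on compact sets. The paths in $Q_n$ with $g$-length at least $1/2$ then form a Borel family $\Gamma^n$ of nonconstant paths, and $\Mod_\mu\Gamma^n\le4\|g\|^2$. For $0<m<\Mod\Gamma^n$, take a Euclidean plan as in Lemma~\ref{lem:plan} and a compact set $\Gamma'\subset\Gamma^n$ of probability at least $1/2$. By \eqref{eq:plan} and \eqref{eq:cpt},
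\[
m/4\le\Mod\Gamma'\le4C_0K\kappa'\|g\|^2.
\]
Every member of $\Gamma$ contains a member of some $\Gamma^n$. So (F4) gives $\Mod\Gamma\le16C_0K\kappa'\Mod_\mu\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Sufficiency is Theorem~\ref{thm:rec'}. For necessity it is enough that Euclidean modulus has the two properties, since they transfer under the maps in question. Reciprocality is classical. For outer regularity, let $\Gamma$ be a compact family. By the Vitali--Carath\'eodory theorem, its modulus can be computed with lower semicontinuous admissible densities $\sigma$. By Go\l ab's theorem, for each $\lambda>1$ the density $\lambda\sigma$ is admissible for $\Gamma_\e$ when $\e$ is small.
\end{proof}

\section{Weak infinitesimally metric measures}\label{sec:weak}

A \emph{chain} from $x$ to $y$ is a finite sequence of sets, the first containing $x$ and the last containing $y$, in which consecutive sets intersect. Define
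\[
p_\delta(x,y)=\inf\sum_j\varphi(B_j),\qquad p=\sup_{\delta>0}p_\delta,
\]
where the infimum is over chains from $x$ to $y$ of balls in $\cB$ with diameter at most $\delta$. Each $p_\delta$ is a continuous pseudometric, since $\mu$ has no atoms. So $p$ is a lower semicontinuous pseudometric with values in $[0,\infty]$. An open cover of a curve contains a chain between any two points of the curve, and therefore $p\le q$.

\begin{definition}
The measure $\mu$ is a \emph{weak infinitesimally metric measure} (weak I-MM) with constant $H$ if $\theta<\infty$ everywhere and $\theta<H$ outside a Borel set $N$ with $\mu(N)=0$.
\end{definition}

\begin{lemma}\label{lem:imm}
Every I-MM satisfies \eqref{eq:oneside}. Every measure satisfying \eqref{eq:oneside} is a weak I-MM.
\end{lemma}

\begin{proof}
Assume \eqref{eq:imm}. For $y\in B=B(x,r)\in\cB$, the first inequality at radius $d(x,y)$ gives $q(x,y)\le C\mu(B)^{1/2}$. So $B$ has $q$-diameter at most $\sqrt\pi C\varphi(B)$, and $q\le\sqrt\pi Cp$. A curve leaving $B$ meets $S(x,r)$, so the second inequality gives \eqref{eq:oneside} with constant $\sqrt\pi C^2$. Finally, \eqref{eq:oneside} bounds $\theta$ everywhere.
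\end{proof}

Theorem~\ref{thm:weak} follows from Theorem~\ref{thm:rec'} and the next statement, which we prove in the rest of this section.

\begin{theorem}\label{thm:weak'}
A weak I-MM is reciprocal and its modulus is outer regular, with constants depending only on $H$.
\end{theorem}

Fix a weak I-MM $\mu$, and write $U(x,s)=\{y:p(x,y)<s\}$. If $\theta(x)<k$, then there are arbitrarily small balls $B\in\cB$ centered at $x$, and corresponding numbers $s>0$, such that
\begin{equation}\label{eq:good}
U(x,s)\subset B,\qquad\mu(B)=k^2s^2.
\end{equation}
Here $s\to0$ as $B$ shrinks. In particular $p$ separates points, and $p$-convergence implies $d$-convergence.

\begin{lemma}\label{lem:length}
Suppose $\gamma\colon[0,L]\to X$ satisfies $p(\gamma(t),\gamma(t'))\le|t-t'|$. If $g=\infty$ on $N$, then the image of $\gamma$ is a curve with $g$-length at most $3H\int_0^Lg(\gamma(t))\,dt$.
\end{lemma}

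\begin{proof}
Let $E\subset[0,L]$ be any set on which $\theta\circ\gamma<k$, and let $O\supset E$ be open in $\R$. For $t\in E$ choose $B_t$ and $s_t$ as in \eqref{eq:good} at $\gamma(t)$, with $\diam B_t\le\delta$, $s_t\le1$ and $(t-s_t,t+s_t)\subset O$. By the $5r$-covering lemma, countably many of these intervals cover $E$ and satisfy $\sum2s_t/5\le|O|$. The corresponding balls cover $\gamma(E)$, and $\sum\varphi(B_t)\le3k|O|$. Hence $\ell(\gamma(E))\le3k|E|$, where $|E|$ is outer measure.

We may assume that the integral is finite, so that $|\gamma^{-1}N|=0$. Applying the estimate to $\gamma^{-1}(N\cap\{\theta<k\})$ for all $k$ shows that the image meets $N$ in zero $\mu$-length. Outside $N$ the estimate holds with $k=H$, and the lemma follows.
\end{proof}

Let $Y$ be compact. Call $g\colon Y\to(0,\infty]$ \emph{adapted} if it is lower semicontinuous and infinite on $N\cap Y$. By the Vitali--Carath\'eodory theorem, moduli of families in $Y$ can be computed with adapted densities. For each adapted $g$ we fix positive continuous functions $g_k$ increasing to $g$. The use of discrete paths in the next lemma follows an idea of Eriksson-Bique and Poggi-Corradini \cite{EP}.

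\begin{lemma}\label{lem:limit}
Let $g$ be adapted and $\delta_k\to0$. For each $k$ let $(x_i^k)_i$ be a finite sequence in $Y$. Suppose that
\[
\max_ip_{\delta_k}(x_i^k,x_{i+1}^k)\to0,\qquad\sum_ig_k(x_i^k)\,p_{\delta_k}(x_i^k,x_{i+1}^k)\le a.
\]
Then a subsequence of the sets $\{x_i^k\}_i$ converges in the Hausdorff metric to a compact curve with $g$-length at most $3Ha$.
\end{lemma}

\begin{proof}
Let $\gamma_k\colon[0,L_k]\to Y$ be the step function that stays at $x_i^k$ for time $p_{\delta_k}(x_i^k,x_{i+1}^k)$. Increase these times slightly so that every point, including the last, is visited, while $\int_0^{L_k}g_k\circ\gamma_k\le a+1/k$. Since $\min g_1>0$, we may assume that $L_k\to L<\infty$. Extend the $\gamma_k$ by constants to a common interval.

For fixed $\delta$ we have $p_\delta(\gamma_k(t),\gamma_k(t'))\le|t-t'|+o(1)$, uniformly in $t$ and $t'$. The $p_\delta$ are continuous and jointly separate points, so they generate the uniform structure of $Y$. The Arzel\`a--Ascoli argument gives a subsequence converging uniformly to a map $\gamma$ with $p(\gamma(t),\gamma(t'))\le|t-t'|$. For every $j$ we have $\int_0^Lg_j\circ\gamma\le a$. Let $j\to\infty$ and apply Lemma~\ref{lem:length}.
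\end{proof}

The upper bound for the product of moduli adapts the maximal function argument of \cite{Raj} and \cite[Proposition 3.9]{RRR}.

\begin{proposition}\label{prop:upper}
Both moduli of a quadrilateral $Q$ are finite, and their product is at most $8\cdot1600^2H^4$.
\end{proposition}

\begin{proof}
By lower semicontinuity, $p(\zeta_1,\zeta_3)>0$. Since $p\le q$, a multiple of $\chi_Q$ is admissible for $\Gamma(Q)$. The same holds for $\Gamma^*(Q)$.

Let $0<m<\Mod_\mu\Gamma(Q)$, and take a plan $\bP$ on the arcs of $\Gamma(Q)$ with $\|b\|^2<1/m$. Define
\[
\cM b(y)=\sup_{r\in\mathbb Q\cap(0,1)}\frac1{\mu(U(y,5r))}\int_{U(y,r)}b\,d\mu,
\]
where a quotient is taken to be zero if its denominator is $0$ or $\infty$. This function is Borel by Fubini's theorem. The $5r$-covering lemma for $p$ gives the weak $(1,1)$ inequality with constant $1$, and hence $\|\cM b\|^2\le8\|b\|^2$.

Almost every arc $\alpha\in\Gamma^*(Q)$ has finite $(1+\cM b)$-length and satisfies $\ell(\alpha\cap N)=0$. Parametrize such an arc by $\mu$-length on $[0,L]$, so that it is $1$-Lipschitz for $p$. Let $x=\alpha(t)$ with $\theta(x)<k$. Take a small $s$ as in \eqref{eq:good}, and put $\tau=s/40$.

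An arc of $\Gamma(Q)$ that meets $U(x,5\tau)$ has $\mu$-length at least $\tau$ in $U(x,6\tau)$, provided its total $\mu$-length is finite. If $|t'-t|<\tau$ and $r\in[7\tau,39\tau/5]$ is rational, then
\[
U(x,6\tau)\subset U(\alpha(t'),r),\qquad U(\alpha(t'),5r)\subset U(x,s).
\]
Since $\mu(U(x,s))\le1600k^2\tau^2$, we obtain
\[
\bP\big(\cC\cap U(x,5\tau)\ne\emptyset\big)\le\frac1\tau\int_{U(x,6\tau)}b\,d\mu\le1600k^2\int_{(t-\tau,t+\tau)\cap[0,L]}\cM b\circ\alpha.
\]
Let $\theta\circ\alpha<k$ on $E\subset[0,L]$, and let $O\supset E$ be open. By the $5r$-covering lemma, the event that $\cC$ meets $\alpha(E)$ has outer probability at most $1600k^2\int_{O\cap[0,L]}\cM b\circ\alpha$.

Apply this first to the null sets $\alpha^{-1}(N\cap\{\theta<k\})$. It shows that almost surely $\cC$ misses $\alpha\cap N$. But $\cC$ always meets $\alpha$. Taking $E=\alpha^{-1}(X\setminus N)$ gives $1\le1600H^2\int_\alpha\cM b\,d\ell$. Therefore $\Mod_\mu\Gamma^*(Q)\le8\cdot1600^2H^4/m$, and the claim follows.
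\end{proof}

The lower bound is where chains are essential. We select disjoint balls according to their measure, not their radius. This removes the need for the doubling assumption made in \cite{LRR}.

\begin{proposition}\label{prop:lower}
The product of the two moduli of a quadrilateral $Q$ is at least $(192H^2)^{-2}$.
\end{proposition}

\begin{proof}
Let $g$ and $g^*$ be adapted on $Q$ and admissible for $\Gamma(Q)$ and $\Gamma^*(Q)$. Put $a=1/(4H)$. By Lemma~\ref{lem:limit} there are $k$ and $\delta_0$ such that
\[
\sum_ig_k(x_i)\,p_\delta(x_i,x_{i+1})\ge a
\]
whenever $\delta\le\delta_0$ and $(x_i)$ is a sequence in $Q$ from $\zeta_1$ to $\zeta_3$ with $p_\delta$-steps at most $\delta_0$. Indeed, otherwise some curve in $\Gamma(Q)$ would have $g$-length at most $3/4$. We may assume that the same holds for $g_k^*$, $\zeta_2$ and $\zeta_4$.

Cover $Q$ by finitely many balls of $\cB$ that are centered in $Q$ and have diameter at most $\delta$. Go through them in order of decreasing measure, keeping each ball that is disjoint from those already kept. Call the kept balls $B_j$. Let $W_j$ be the intersection of $Q$ with the union of all balls of the cover that meet $B_j$ and have measure at most $\mu(B_j)$. The $W_j$ form a relatively open cover of $Q$. Each has $d$-diameter at most $3\delta$ and $p_\delta$-diameter at most $3\varphi(B_j)$, which is below $\delta_0$ when $\delta$ is small. Set
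\[
w_j=3\varphi(B_j)\sup_{W_j}g_k,\qquad w_j^*=3\varphi(B_j)\sup_{W_j}g_k^*.
\]
Every chain of sets $W_j$ from $\zeta_1$ to $\zeta_3$ has total $w$-weight at least $a$. Every chain from $\zeta_2$ to $\zeta_4$ has total $w^*$-weight at least $a$.

It follows that $a^2\le\sum_jw_jw_j^*$. This is the planar case of Kinneberg's length--volume inequality \cite{Kin}, and we include a proof. Let $t_j$ be the least $w$-weight of a chain that starts at $\zeta_1$ and ends with $W_j$, and let $I_j=(t_j-w_j,t_j]$. Fix $0<t\le a$. The sets $W_j$ meeting a given continuum from $\zeta_1$ to $\zeta_3$ contain a chain between these sides. The first member of this chain with $t_j\ge t$ has $t\in I_j$. So the relatively open set $\bigcup_{t\in I_j}W_j$ meets every such continuum, and hence contains a curve from $\zeta_2$ to $\zeta_4$. Thus $\sum_{t\in I_j}w_j^*\ge a$, and we integrate over $t$.

The $B_j$ are disjoint and lie in the $\delta$-neighborhood of $Q$, and $g_k,g_k^*$ are continuous. Letting $\delta\to0$ gives
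\[
\frac1{16H^2}\le\frac{36}\pi\int_Qg_kg_k^*\,d\mu\le12\,\|g\chi_Q\|\,\|g^*\chi_Q\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak'}]
Reciprocality follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}. Let $\Gamma$ be a compact family as in Definition~\ref{def:rec}. Let $g$ be admissible for $\Gamma$ and adapted on a compact neighborhood $Y$ of $\bigcup\Gamma$. We claim that $8Hg$ is admissible for $\Gamma_\e$ when $\e$ is small.

If not, there are compact curves $\cC_k\to\cC\in\Gamma$ with $g$-length less than $1/(8H)$. Choose a finite tree in $\cC_k$ that is $1/k$-dense in $\cC_k$. Traverse it by a path that runs through each edge twice, and sample this path finely. Since $p_{1/k}\le q$, we obtain sequences as in Lemma~\ref{lem:limit} with $a=1/(4H)$. Hence $\cC$ has $g$-length at most $3/4$, a contradiction. So $\lim_{\e\to0}\Mod_\mu\Gamma_\e\le64H^2\Mod_\mu\Gamma$.
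\end{proof}

\section{Infinitesimally quasisymmetric maps}\label{sec:iqs}

We recall two definitions from \cite{RRR}. A homeomorphism $f\colon X\to\Omega$ is \emph{infinitesimally quasisymmetric} (I-QS) if there is a homeomorphism $\eta$ of $[0,\infty)$ such that, for every $x$ and all $y,z\ne x$ sufficiently close to $x$,
\[
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big).
\]
The measure $\mu$ is \emph{infinitesimally Loewner} if there is a decreasing $\phi\colon(0,\infty)\to(0,\infty)$ with the following property. Let $0<s,t<r_x/2$ and $s/t\le T$. Let $E$ and $F$ be disjoint continua, where $E$ joins $x$ to $S(x,t)$, and $F$ contains $S(x,r_x)$ and meets $S(x,s)$. Then the curves joining $E$ to $F$ have $\mu$-modulus at least $\phi(T)$.

The proof below follows \cite[Section 4]{RRR}, except that all continua are chosen in the target. For this reason no connectivity assumption on $X$ is needed.

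\begin{proof}[Proof of Theorem~\ref{thm:iqs}]
If an I-QS map exists, then $X$ carries an infinitesimally Loewner I-MM by \cite[Theorem 1.2]{RRR}. It satisfies \eqref{eq:oneside} by Lemma~\ref{lem:imm}.

Conversely, let $f\colon X\to\Omega$ be the map of Theorem~\ref{thm:weak}, with dilatation $K$. Fix $x$ and put
\[
L(r)=\max_{\overline B(x,r)}|f-f(x)|,\qquad l(r)=\inf_{X\setminus B(x,r)}|f-f(x)|.
\]
Choose a closed disk $\Delta\subset\Omega$ whose interior contains $f\overline B(x,r_x)$. Consider only radii $s,t<r_x/2$ for which $L(s)$ and $L(t)$ are smaller than both $l(r_x)$ and $\dist(f(x),\partial\Delta)$.

Suppose that $s/t\le T$ and $L(s)>l(t)$. Let $E$ be the preimage of a segment of length $l(t)$ from $f(x)$ to $fS(x,t)$. Let $F$ be the preimage of $\{z\in\Delta:|z-f(x)|\ge L(s)\}$. These are continua as in the Loewner condition, so $\phi(T)\le2\pi K/\log(L(s)/l(t))$. In all cases, then,
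\begin{equation}\label{eq:Ll}
L(s)\le A(T)\,l(t)\quad\text{if }s/t\le T,\qquad\text{where }A(T)=e^{2\pi K/\phi(T)}.
\end{equation}

Now let $s\le\Lambda^{-2k}t$, and put $B_j=B(x,\Lambda^{-2j}t)$. By \eqref{eq:oneside}, a curve from $\overline B(x,s)$ to $X\setminus B(x,t)$ has $\mu$-length at least $\mu(B_j)^{1/2}/C$ in $B_j\setminus B_{j+1}$ for $0\le j<k$. So these curves have $\mu$-modulus at most $C^2/k$. Their images include the radial segments from distance $l(s)$ to distance $L(t)$ from $f(x)$. Hence $l(s)\le e^{-2\pi k/(KC^2)}L(t)$, and \eqref{eq:Ll} gives
\[
L(s)\le A(1)^2e^{-2\pi k/(KC^2)}\,l(t).
\]
Together with \eqref{eq:Ll}, this shows that $L(s)/l(t)\le\eta(s/t)$ for a homeomorphism $\eta$ independent of $x$. So $f$ is I-QS.
\end{proof}

\section{Examples}\label{sec:ex}

In every example $\mu$ is Lebesgue measure, and disks and $\Ha^s$ are Euclidean. If $e$ is a metric and $\psi\ge0$ is $1$-Lipschitz for $e$, then
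\[
e^\psi(x,y)=\min\{e(x,y),\psi(x)+\psi(y)\}
\]
is a pseudometric. All our metrics are built from this operation.

\subsection{An accumulation of shortcuts}
Let $t_n=8^{-n^2}$ and $y_n=(t_n,0)$, and put
\[
\psi(x)=\min\Big\{|x|,\ \inf_{n\ge1}\big(|x-y_n|+t_n/n\big)\Big\}.
\]
Give $\R^2$ the metric $d=e^\psi$, where $e$ is Euclidean. Small balls that meet the complement of a fixed neighborhood of $0$ are disks, so $p(x,y)\ge|x-y|$. The ball $B(0,t_n)$ lies between the disks of radii $t_n$ and $2t_n$ about $0$. Hence $\theta\le2\sqrt\pi$ everywhere.

Suppose that some measure $\nu$ on this space satisfies \eqref{eq:imm}, with its own distance $q$. Put $m(r)=\nu(B(0,r))^{1/2}$. A curve from $0$ to $S(0,r)$ crosses $k$ disjoint annuli as in Section~\ref{sec:iqs}, so $k\,m(\Lambda^{-2k}r)\le C^2m(r)$ for small $r$. Fix $k>C^4$. Then every $y\in B(0,\Lambda^{-2k}r)$ satisfies
\[
q(0,y)\le C^3m(r)/k<q(0,S(0,r)),
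\]
so it can be joined to $0$ inside $B(0,r)$. This fails for $r=t_n/4$ and $y=y_n$ with $n$ large. Indeed $d(0,y_n)\le t_n/n$, while $\psi\ge t_n/4$ on the circle $|x|=t_n/2$. So the space carries no I-MM.

\subsection{A collapsed disk}
Let $e$ be Euclidean and $\psi(x)=\max\{|x|-1,0\}$. The quotient space of $e^\psi$ is the familiar plane in which the closed unit disk is collapsed to a point $o$. Let $\mu$ be Lebesgue measure outside that disk. Then $\theta=\sqrt\pi$ on $X\setminus\{o\}$. The radial segments of length $1$ starting at $o$ have positive $\mu$-modulus, so $\mu$ is not reciprocal by Lemma~\ref{lem:point}. Thus Theorem~\ref{thm:weak} fails if $\theta$ is allowed to be infinite at one point.

\subsection{Cross-shaped balls}\label{ex:cross}
We give a construction that also serves for the next example. Fix $\lambda\in\{0,1\}$, and for $n\ge2$ let $R_n\colon\R\to(0,1]$ be smooth and $\pi$-periodic. Put
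\[
\tau(z)=\arg z-\lambda\log|z|,\qquad D_n(z)=\frac{|z|}{R_n(\tau(z))},\qquad\Sigma_n=\{D_n<1\},
\]
with $D_n(0)=0$. The function $D_n$ is even and $L_n$-Lipschitz for some $L_n\ge1$, and $D_n(z)\ge|z|$. If $0<\alpha_n\le1/L_n$, then $(1+L_nt)^{\alpha_n}\le1+t^{\alpha_n}$ for $0\le t\le1$. So $e_n(x,y)=D_n(x-y)^{\alpha_n}$ is a metric.

Let $U_n$ be the open unit disk about $(3n,0)$ and $\psi_n=\dist(\cdot,\R^2\setminus U_n)$. Define
\[
d(x,y)=\max\Big\{|x-y|,\ \sup_ne_n^{\psi_n}(x,y)\Big\}.
\]
This metric induces the usual topology. Take $r_x=\psi_n(x)$ for $x\in U_n$, and $r_x=1$ elsewhere. A ball $B(x,r)\in\cB$ with $x\in U_n$ lies in $U_n$, and it is a copy of $\Sigma_n$ scaled by $\varrho=r^{1/\alpha_n}$ and rotated by the angle $\lambda\log\varrho$. All other balls of $\cB$ are disks. On bounded sets, $\varphi(B)$ is therefore comparable both to the Euclidean diameter of $B$ and to the radius of the largest concentric disk in $B$. It follows that $\theta$ is locally bounded.

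Now take $\lambda=0$. Choose $R_n$ equal to $1$ at the multiples of $\pi/2$ and such that the area $|\Sigma_n|$ tends to zero. On horizontal and vertical segments in $U_n$ we have $\ell\le(|\Sigma_n|/\pi)^{1/2}\Ha^1$. Both moduli of an axis-parallel square in $U_n$ are thus at least $\pi/|\Sigma_n|$, and $\mu$ is not reciprocal. So the almost everywhere bound in Theorem~\ref{thm:weak} cannot be dropped.

\subsection{Spiral-shaped balls}
Take $\lambda=1$ in Section~\ref{ex:cross}. Let $n^{-2}\le R_n\le1$, with $R_n=1$ within distance $n^{-4}$ of $(\pi/n)\mathbb Z$, and $R_n=n^{-2}$ outside the closed $2n^{-4}$-neighborhood $T_n$ of that set. Then $|\Sigma_n|=\frac12\int_0^{2\pi}R_n^2\simeq n^{-3}$. Here and below, implicit constants are absolute. We also require $2^{-1/\alpha_n}\le n^{-2}/2$.

We claim that every line meets $\overline{\Sigma_n}$ in length $O(n^{-2})$. Along the line, $|\tau'(s)|=|s|/|z|^2$ for a suitable arclength parameter $s$. Consider the annulus $1/2\le|z|\le1$. Where $|s|\le1/n$, the function $\tau$ meets $O(1)$ intervals of $T_n$, and each contributes length $O(n^{-2})$. Where $|s|\ge1/n$, it meets $O(n)$ intervals, and each contributes $O(n^{-3})$. Now $\tau$ is invariant under the similarities $z\mapsto e^{(1+i)t}z$. Summing over dyadic annuli, and adding the central disk of radius $n^{-2}$, proves the claim.

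A regular $C^1$ arc in $U_n$ converges to a line under blow-up. So it meets every sufficiently small ball $B$ of scale $\varrho$ in length $O(n^{-2}\varrho)$, whereas $\varphi(B)\simeq n^{-3/2}\varrho$. Hence
\begin{equation}\label{eq:spiral}
\ell\gtrsim\sqrt n\,\Ha^1
\end{equation}
on Borel subsets of such arcs. A rectifiable arc is covered by countably many such arcs up to an $\Ha^1$-null set. A nonrectifiable arc in $U_n$ has infinite $\mu$-length, since $\ell\ge c_n\Ha^1$ in $U_n$ for some $c_n>0$. So \eqref{eq:spiral} holds for all arcs in $U_n$. Outside $\bigcup U_n$ we have $\ell\ge\Ha^1$.

For $x\in U_n$ and $r<r_x$, the ball $B(x,r)$ contains the disk of radius $n^{-2}\varrho$ about $x$, and $B(x,r/2)$ lies in the disk of half that radius. Therefore
\[
q(B(x,r/2),S(x,r))\gtrsim n^{-3/2}\varrho\simeq\mu(B(x,r))^{1/2}.
\]
The same lower bound by $\mu(B(x,r))^{1/2}$ holds at all other centers, because there the balls are disks and $q(y,z)\gtrsim|y-z|$. So the second inequality of \eqref{eq:imm} holds for all balls of $\cB$, with $\Lambda=2$. However, by \eqref{eq:spiral} both moduli of a square in $U_n$ are $O(1/n)$. Thus $\mu$ is not reciprocal.

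\subsection{Flat balls on a Cantor set}
Let $E\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $9/10$, and let $A=E\times E$. With $e(x,y)=|x-y|^{1/2}$ and $\psi=\min\{1,\dist(\cdot,A)\}$, define
\[
d(x,y)=\max\big\{4|x-y|,\ |x_2-y_2|^{1/2},\ e^\psi(x,y)\big\}.
\]
This metric induces the usual topology on $\R^2$.

\begin{proposition}
For every admissible cover, Lebesgue measure on $(\R^2,d)$ is reciprocal but admits no $\mu$-quasiconformal map.
\end{proposition}

\begin{proof}
Small balls that meet a fixed compact subset of $\R^2\setminus A$ are disks. So $\ell\ge\Ha^1$ outside $A$, with equality on segments that avoid $A$. We first compare the moduli of a quadrilateral $Q$ with the Euclidean ones.

Both coordinate projections of $A$ are null. The endpoints of any arc $\alpha$ are therefore at Euclidean distance at most $2\Ha^1(\alpha\setminus A)\le2\ell(\alpha)$. So $\Ha^1\le2\ell$ on arcs of finite $\mu$-length, and $\Mod_\mu\Gamma(Q)\le4\Mod\Gamma(Q)$.

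Conversely, let $g$ be admissible for $\Mod_\mu\Gamma(Q)$, and let $g^\#$ be its Hardy--Littlewood maximal function. Let $\gamma$ be a rectifiable arc from $\zeta_1$ to $\zeta_3$ that lies in $\Int Q$ apart from its endpoints. Divide it into consecutive arcs $\gamma_k$, $k\in\mathbb Z$, with $\int_{\gamma_k}\dist(\cdot,\partial Q)^{-1}\,ds=1/200$. Let $r_k$ be the length of $\gamma_k$ and $x_k$ its initial point. Consecutive lengths differ by a factor at most $2$, and the disk $\Delta_k$ of radius $10r_k$ about $x_k$ lies in $Q$.

Choose $y_k$ uniformly at random in the disk of radius $r_k$ about $x_k$. Join $y_k$ to $y_{k+1}$ by a horizontal segment followed by a vertical one. Almost surely these segments avoid $A$. Their expected $g$-length is
\[
\lesssim r_k^{-1}\int_{\Delta_k}g\,d\mu\lesssim\int_{\gamma_k}g^\#\,ds.
\]
All the segments, together with the endpoints of $\gamma$, form a curve in $\Gamma(Q)$. Thus $\int_\gamma g^\#\,ds\gtrsim1$, and the maximal theorem gives $\Mod\Gamma(Q)\lesssim\Mod_\mu\Gamma(Q)$. We conclude that $\mu$ is reciprocal. We also conclude that any $\mu$-quasiconformal map would be quasiconformal in the Euclidean sense.

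Now suppose that a ball $B=B(x,r)$ meets $A$. Then $\psi(x)<r/4$, and so
\[
B=\{y:|x-y|<r/4,\ |x_2-y_2|<r^2\}.
\]
For small $r$ we have $\varphi(B)\simeq r^{3/2}$, while a line $L$ of slope at least $1$ meets $B$ in a set of diameter $O(r^2)$. Hence $\ell(L\cap A)\gtrsim\Ha^{3/4}(L\cap A)$.

We have $0<\Ha^{9/5}(A)<\infty$. By Marstrand's slicing theorem \cite[Theorem 10.10]{Mat}, in almost every direction the lines with $\dim(L\cap A)=4/5$ have positive measure. Fix such a direction with slope at least $1$. The corresponding segments $L\cap[-1,2]^2$ have positive Euclidean modulus. Since $4/5>3/4$, they have infinite $\mu$-length, and so their $\mu$-modulus is zero. Euclidean quasiconformal maps preserve positivity of modulus. Hence no $\mu$-quasiconformal map exists.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADS} L. Ambrosio, S. Di Marino and G. Savar\'e. On the duality between $p$-modulus and probability measures. \emph{J. Eur. Math. Soc.} 17 (2015).
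\bibitem{BK} M. Bonk and B. Kleiner. Quasisymmetric parametrizations of two-dimensional metric spheres. \emph{Invent. Math.} 150 (2002).
\bibitem{Can} J. W. Cannon. The combinatorial Riemann mapping theorem. \emph{Acta Math.} 173 (1994).
\bibitem{DT} G. Dal Maso and R. Toader. A model for the quasi-static growth of brittle fractures: existence and approximation results. \emph{Arch. Ration. Mech. Anal.} 162 (2002).
\bibitem{DS} G. David and S. Semmes. Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings. In \emph{Analysis and partial differential equations}, Dekker, 1990.
\bibitem{EP} S. Eriksson-Bique and P. Poggi-Corradini. On the sharp lower bound for duality of modulus. arXiv:2102.03035.
\bibitem{Fug} B. Fuglede. Extremal length and functional completion. \emph{Acta Math.} 98 (1957).
\bibitem{HK} J. Heinonen and P. Koskela. Definitions of quasiconformality. \emph{Invent. Math.} 120 (1995).
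\bibitem{KK} S. Kallunki and P. Koskela. Exceptional sets for the definition of quasiconformality. \emph{Amer. J. Math.} 122 (2000).
\bibitem{Kei} S. Keith. Modulus and the Poincar\'e inequality on metric measure spaces. \emph{Math. Z.} 245 (2003).
\bibitem{Kin} K. Kinneberg. Discrete length-volume inequalities and lower volume bounds in metric spaces. arXiv:1410.5692.
\bibitem{LV} O. Lehto and K. I. Virtanen. \emph{Quasiconformal mappings in the plane}. Second edition, Springer, 1973.
\bibitem{LRR} A. Lohvansuu, K. Rajala and M. Rasimus. Quasispheres and metric doubling measures. \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem{Mat} P. Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.
\bibitem{MW} D. Meier and S. Wenger. Quasiconformal almost parametrizations of metric surfaces. arXiv:2106.01256.
\bibitem{NR} D. Ntalampekos and M. Romney. Polyhedral approximation and uniformization for non-length surfaces. arXiv:2206.01128.
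\bibitem{Raj} K. Rajala. Uniformization of two-dimensional metric surfaces. \emph{Invent. Math.} 207 (2017).
\bibitem{RaRa} K. Rajala and M. Rasimus. Quasisymmetric Koebe uniformization with weak metric doubling measures. arXiv:2005.01700.
\bibitem{RRR} K. Rajala, M. Rasimus and M. Romney. Uniformization with infinitesimally metric measures. \emph{J. Geom. Anal.} 31 (2021). arXiv:1907.07124.
\bibitem{RR} K. Rajala and M. Romney. Reciprocal lower bound on modulus of curve families in metric surfaces. \emph{Ann. Acad. Sci. Fenn. Math.} 44 (2019).
\bibitem{Why} G. T. Whyburn. \emph{Analytic topology}. American Mathematical Society, 1942.
\bibitem{Wil} M. Williams. Geometric and analytic quasiconformality in metric measure spaces. \emph{Proc. Amer. Math. Soc.} 140 (2012).
\bibitem{You} J. W. T. Youngs. Homeomorphic approximations to monotone mappings. \emph{Duke Math. J.} 15 (1948).
\end{thebibliography}

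\end{document}
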